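\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\cl}{\mathcal{L}}

\begin{document}
\title[A cup product proof of the Kumar--Procesi theorem]
{A cup product proof of the Kumar--Procesi theorem on Springer fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kumar and Procesi identified the equivariant cohomology of certain Springer
fibers with the ring of functions on a union of linear subspaces. We prove
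their theorem by covering the fiber with translates of the big cell. The proof
needs neither the localization theorem nor a determination of the fixed points.
\end{abstract}

\maketitle

\section{Introduction}

Fix a complex semisimple group $G$, connected and simply connected, and
subgroups $T\subset B\subset P$ which are respectively a maximal torus, a Borel
subgroup and a parabolic subgroup. Write $L$ for the Levi factor of $P$
containing $T$, and $S$ for the identity component of its center. Lie algebras
are written in Gothic letters, and $W_L\subset W$ are the Weyl groups of
$L\subset G$. A principal nilpotent element $\sigma$ of $\fl$ has the Springer
fiber
\[
X_\sigma=\{gB:\ \sigma\in\Ad(g)\fb\}\ \subset\ X=G/B,
\]
on which $S$ acts by left translation. Cohomology has complex coefficients. We
put $A=\bc[\fs]=H_S^*(pt)$, and linear forms always have degree $2$.

\begin{definition}
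Give the set
\[
Z_\fl=\{(x,wx):\ x\in\fs,\ w\in W\}\ \subset\ \fs\times\ft
\]
its reduced structure. Its coordinate ring $\bc[Z_\fl]$ is a graded $A$-algebra
through the first coordinate, and $W$ acts on this algebra through the second.
When $L=T$, so that $S=T$ and $X_\sigma=X$, we write $Z$ for $Z_\ft$. Note that
$Z_\fl\subset Z$ for every $L$.
\end{definition}

Our purpose is to give a simpler proof of the main theorem of \cite{KP}.

\begin{theorem}[Kumar--Procesi]\label{main}
Suppose that restriction $H^*(X)\to H^*(X_\sigma)$ is onto. Then there is an
isomorphism of graded $A$-algebras
\[
\phi_\fl:\bc[Z_\fl]\longrightarrow H_S^*(X_\sigma).
\]
It induces an isomorphism of graded algebras
\[
\phi_\fl^o:\bc\otimes_A\bc[Z_\fl]\longrightarrow H^*(X_\sigma),
\]
where $A$ acts on $\bc$ by evaluation at $0$, and $\phi^o_\fl$ carries the above
action of $W$ to Springer's action. With restrictions as vertical arrows, both
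of the following squares commute:
\begin{equation}\label{squares}
\begin{CD}
\bc[Z] @>{\phi_\ft}>> H_T^*(X)\\
@VVV @VVV\\
\bc[Z_\fl] @>{\phi_\fl}>> H_S^*(X_\sigma)
\end{CD}
\qquad\quad
\begin{CD}
\bc\otimes_{\bc[\ft]}\bc[Z] @>{\phi^o_\ft}>> H^*(X)\\
@VVV @VVV\\
\bc\otimes_A\bc[Z_\fl] @>{\phi^o_\fl}>> H^*(X_\sigma).
\end{CD}
\end{equation}
\end{theorem}

The idea is to cover $X_\sigma$ by contractible open subsets of $X$, one for each
component of $Z_\fl$. This places the ideal of relations of $H_S^*(X_\sigma)$
between the product and the intersection of the ideals of the components, and
these two bounds agree up to $A$-torsion. Remark \ref{rem} compares this with
earlier work and gives the sources of the ingredients.

\section{Proof of the Theorem}

Besides textbook facts about semisimple groups and cup products, we use three
classical results. The last serves only to identify Springer's action. For a
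character $\lambda$ of $T$, also regarded as an element of $\ft^*$, let
$\cl_\lambda=G\times^B\bc_\lambda$.

\begin{itemize}
\item[(a)] (Borel \cite{Bo}.) The rule $\lambda\mapsto c_1(\cl_\lambda)$ defines
a surjective $W$-equivariant algebra map $\beta:\bc[\ft]\to H^*(X)$.
\item[(b)] (Leray--Hirsch \cite[Theorem 4D.1]{Ha}.) If $Y$ is an $S$-space, a
finite family of homogeneous classes in $H_S^*(Y)$ which restricts to a basis
of $H^*(Y)$ is an $A$-basis of $H_S^*(Y)$.
\item[(c)] (Hotta--Springer \cite{HS}.) Restriction $H^*(X)\to H^*(X_\sigma)$ is
$W$-equivariant for Springer's action, normalized to be trivial on $H^0$.
\end{itemize}

Put $R=\bc[\fs\times\ft]=A\otimes\bc[\ft]$, and define maps of graded
$A$-algebras
\[
\chi:R\to H_S^*(X),\qquad \gamma:R\to H_S^*(X_\sigma)
\]
by $\chi(1\otimes\lambda)=c_1^S(\cl_\lambda)$ and $\gamma(f)=\chi(f)|_{X_\sigma}$.

Let $\Delta_L$ be the set of simple roots of $L$. Translation by an element of
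$L$ commutes with $S$ and lifts to each $\cl_\lambda$, so conjugating $\sigma$ by
$L$ affects neither $\Ker\gamma$ nor the hypothesis of the theorem. As the
principal nilpotents of $\fl$ are all conjugate, in computing $\Ker\gamma$ we may
and do take
\[
\sigma=\sum_{\alpha\in\Delta_L}e_\alpha,\qquad 0\neq e_\alpha\in\fg_\alpha .
\]

Recall that
\[
F=\{w\in W:\ w^{-1}\alpha>0\text{ for all }\alpha\in\Delta_L\}
\]
is a set of representatives for $W_L\backslash W$, and that $W_L$ is the
pointwise stabilizer of $\fs$ in $W$ \cite[\S\S1.10, 1.12]{Hu}. Thus the linear
maps $w^{-1}|_\fs:\fs\to\ft$, for $w\in F$, are distinct, and $Z_\fl$ is the union
of their graphs. Its ideal is therefore $\bigcap_{w\in F}I_w$, where
\[
I_w=\{f\in R:\ f(x,w^{-1}x)=0\text{ for all }x\in\fs\}.
\]

Finally, let $U$ and $U^-$ be the unipotent radicals of $B$ and of the opposite
Borel subgroup, and let $\Omega_w=wU^-B/B$. This is an open subset of $X$. The
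map $\xi\mapsto\exp(\xi)wB$ is a $T$-equivariant isomorphism from the vector space
$\Ad(w)\fu^-$ onto $\Omega_w$, so $\Omega_w$ contracts equivariantly to $wB$.

\begin{lemma}\label{cover}
$\{wB:\ w\in F\}\ \subset\ X_\sigma\ \subset\ \bigcup_{w\in F}\Omega_w$.
\end{lemma}

\begin{proof}
We have $\Ad(w)\fb=\ft\oplus\bigoplus_{w^{-1}\alpha>0}\fg_\alpha$, which gives the
first inclusion. By the Bruhat decomposition, a point of $X_\sigma$ has the form
$uwB$ with $w\in W$ and $u\in U\cap wU^-w^{-1}$. It lies in $\Omega_w$, and
$\Ad(u^{-1})\sigma\in\Ad(w)\fb$. But $\Ad(u^{-1})\sigma\in\sigma+[\fu,\fu]$ has a
nonzero component in $\fg_\alpha$ for every $\alpha\in\Delta_L$. Hence $w\in F$.
\end{proof}

\begin{lemma}\label{bounds}
$\prod_{w\in F}I_w\ \subset\ \Ker\gamma\ \subset\ \bigcap_{w\in F}I_w$.
\end{lemma}

\begin{proof}
The fiber of $\cl_\lambda$ at $wB$ has weight $w\lambda$, so $\chi(f)|_{wB}\in A$
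is the function $x\mapsto f(x,w^{-1}x)$. Since $wB\in X_\sigma$ for $w\in F$, the
second inclusion follows.

Now take $f_w\in I_w$ for each $w\in F$. The class $\chi(f_w)$ vanishes at $wB$,
hence on $\Omega_w$, and so it lifts to $H_S^*(X,\Omega_w)$. The cup product of
these lifts lies in $H_S^*(X,\bigcup_{w\in F}\Omega_w)$. Thus $\chi(\prod f_w)$
vanishes on this union, which contains $X_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (a) and the hypothesis, there are homogeneous $q_i\in\bc[\ft]$ such that the
$\beta(q_i)|_{X_\sigma}$ form a basis of $H^*(X_\sigma)$. By (b), the
$\gamma(1\otimes q_i)$ form an $A$-basis of $H_S^*(X_\sigma)$. So $\gamma$ is onto,
$H_S^*(X_\sigma)$ has no $A$-torsion, and
\begin{equation}\label{special}
\bc\otimes_AH_S^*(X_\sigma)\cong H^*(X_\sigma).
\end{equation}

Let $K$ be the fraction field of $A$. In the polynomial ring $K\otimes\bc[\ft]$,
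the ideals $I_w$ with $w\in F$ generate the maximal ideals of the distinct points
$w^{-1}|_\fs\in\fs^*\otimes\ft\subset K\otimes\ft$. The intersection of distinct
maximal ideals is their product. Given $f\in\bigcap I_w$, we can therefore clear
denominators and find a nonzero $a\in A$ with $af\in\prod I_w$. The first
inclusion of Lemma \ref{bounds} gives $a\gamma(f)=0$, and hence $\gamma(f)=0$.
Together with the second inclusion, this shows that
\[
\Ker\gamma=\bigcap_{w\in F}I_w .
\]
So $\gamma$ induces the isomorphism $\phi_\fl$, and \eqref{special} gives
$\phi_\fl^o$.

The case $L=T$ defines $\phi_\ft$ and $\phi_\ft^o$. The squares \eqref{squares}
commute because Chern classes are compatible with restriction of the space and of
the torus. Lastly, the second coordinate gives a $W$-equivariant surjection
$\bc[\ft]\to\bc\otimes_A\bc[Z_\fl]$. Its composite with $\phi_\fl^o$ is
$q\mapsto\beta(q)|_{X_\sigma}$, which is $W$-equivariant by (a) and (c). Hence
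$\phi_\fl^o$ is $W$-equivariant.
\end{proof}

\begin{remark}\label{rem}
(1) The map $\gamma$ comes from \cite{KP}, as does the substance of the first and
last paragraphs of the proof of the theorem. What differs is the computation of
$\Ker\gamma$. Earlier, Carrell \cite{C} had related $H^*(X_\sigma)$ to functions
on a $W$-orbit in $\ft$, and Goresky and MacPherson \cite[Theorem 7.2]{GM} had
proved a version of the equivariant statement in type $A$.

(2) The proof in \cite{KP} uses the vanishing of odd cohomology from \cite{DLP},
the localization theorem on the possibly singular variety $X_\sigma$, the
description of $X_\sigma^S$ from \cite{C}, and a comparison of ranks. Two of these
are easily removed. Odd vanishing follows from the hypothesis, as noted in
\cite[\S2]{CK}, and $\Ker\gamma$ can be read off from the injection
$H_S^*(X_\sigma)\to H_S^*(X_\sigma^S)$ without counting ranks. That shortened
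argument still rests on the localization theorem and on the description of
$X_\sigma^S$. The latter is obtained by decomposing $X^S$ into flag varieties of
$L$ and using that a regular nilpotent lies in only one Borel subalgebra
\cite[\S3]{CK}. None of this is needed above. Lemmas \ref{cover} and
\ref{bounds} use only the Bruhat decomposition and the relative cup product, and
never ask whether $S$ has fixed points in $X_\sigma$ other than the $wB$.

(3) The test in Lemma \ref{cover} for a Schubert cell to meet $X_\sigma$ is known
from the construction of affine pavings of Hessenberg varieties \cite{Ty,P}; we
need no paving. Multiplying classes that vanish on the members of an open cover
is the classical cup-length argument of Lusternik--Schnirelmann theory. It
appears in the proof of the Whitney formula in \cite[\S21]{BT}. Applied to tubular
neighborhoods of orbits, it also appears in \cite{Q} and in the usual proof of the
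localization theorem. Here the point is that the cover has exactly one member for
each component of $Z_\fl$. Each $I_w$ then occurs in the product only once, so the
product already defines $Z_\fl$ as a reduced scheme over the generic point of
$\fs$.

(4) The two lemmas do not use the hypothesis of the theorem. Without it, the
argument shows that the ideal of $Z_\fl$ consists of those $f$ for which
$\gamma(f)$ is $A$-torsion. In type $A$ the hypothesis always holds, by
\cite{Sp}.
\end{remark}

\end{document}
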